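\documentclass[11pt,reqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{propA}{Proposition A}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

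\title{Existence of Model Companions for Varieties of Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which varieties of metabelian groups have a model companion. They are exactly those that satisfy a law $[x^n,y]=1$ with $n\geq1$. In particular, every metabelian variety of finite exponent has a model companion. This contains the known results for groups of finite exponent and class $2$ (Saracino--Wood) and for groups of exponent $3$ (Ishida--Mizuno--Takeuchi), and it requires no nilpotency assumption. We also show that such a law is necessary in every solvable variety, which extends theorems of Saracino. Thus, for metabelian groups, the dividing line is local finiteness modulo the center.
\end{abstract}

\paragraph{Use of generative AI.}
This article was written by an AI system. The proofs have not been formally verified.

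\section{Introduction}

The study of model companions for classes of groups goes back to Eklof and Sabbagh \cite{ES}. Abelian groups have a model companion, while the class of all groups does not. Saracino showed that the answer remains negative for solvable groups of derived length at most $d$, and for nilpotent groups of class at most $c$, whenever $d,c\geq2$ \cite{S74,S76}.

The positive results for nonabelian varieties assume finite exponent. Saracino and Wood treated class $2$ \cite{SW}, and Maier treated prime exponent $p$ and class less than $p$ \cite{Mai}. Recently Ishida, Mizuno and Takeuchi proved that groups of exponent $3$ have a model companion \cite{IMT}. There is also a general theorem of Burris and Werner on the universal Horn theory of finitely many finite structures \cite{BW}. It does not extend to the variety generated by a finite algebra, where existence is undecidable \cite{Wil}.

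The authors of \cite{IMT} point out that no general description of the boundary between existence and non-existence is known for nonabelian groups. For the variety of all groups of exponent $n$, they state a conjecture of Takeuchi that this boundary is local finiteness. We find the boundary for all metabelian varieties.

\begin{maintheorem}
A variety of metabelian groups has a model companion if and only if it satisfies the law $[x^n,y]=1$ for some $n\geq1$. Such a law is necessary for every solvable variety.
\end{maintheorem}

A solvable variety satisfies such a law exactly when its members are locally finite modulo their centers. So the principle behind Takeuchi's conjecture holds for metabelian varieties, once the center is disregarded. In particular, for every $n\geq 1$, the theory of metabelian groups of exponent $n$ has a model companion.

Groups of class at most $3$ are metabelian, and groups of exponent $3$ have class at most $3$ \cite{LW}. Hence the theorem contains the existence results of \cite{SW} and \cite{IMT}. It does not contain Maier's theorem in class at least $4$. It also says nothing about the variety of all groups of exponent $n\geq4$, which is not metabelian.

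We outline the argument. As in \cite{IMT}, we show that an obstruction to solving a system of equations over an existentially closed group has a witness of bounded size. In a metabelian variety, the obstruction can be written as one equation in an abelian normal subgroup. This equation involves an arbitrarily long sum of values of a fixed word. The main task is to replace that sum by a sum of bounded length in some extension.

We adjoin the bounded sum freely and prove that nothing collapses, by constructing a suitable linear functional. For nilpotent varieties, the functional comes from the pigeonhole designs of proof complexity \cite{BCEIP}. In general it must be assembled from several such designs and a construction with symmetric functions. Cohen's finiteness theorem \cite{Coh} provides the uniform bounds.

We collect background in Section~\ref{sec:pre}. In Section~\ref{sec:main} we deduce the main theorem from Proposition~A, the statement about long sums, which is proved in Section~\ref{sec:str}. Examples are given in Section~\ref{sec:ex}.

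\section{Preliminaries}\label{sec:pre}

We use the language $\{\cdot,{}^{-1},1\}$ and identify a variety $\V$ with its theory.

\begin{notation}
\begin{enumerate}
\item $[a,b]=aba^{-1}b^{-1}$, $G'=[G,G]$, and $\ncl{S}$ is the normal closure of $S$.
\item Coproducts $G*H$, free groups $F(\bar x)$ and presentations are taken in $\V$. The coproduct of $m$ copies of $B$ is $B^{*m}$.
\item Abelian normal subgroups are usually written additively, as left modules under conjugation.
\item $I(Y)$ is the augmentation ideal of $\Z[Y]$. A function from $Y$ to a commutative ring $\Lambda$ is identified with its $\Lambda$-linear extension to $\Lambda[Y]$.
\end{enumerate}
\end{notation}

\subsection{Model-theoretic background}

We write e.c.\ for existentially closed. A formula is \emph{primitive} if it asserts that a finite system of equations and inequations has a solution. The following is standard.

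\begin{fact}\label{fact:mc}
Let $T$ be a universal theory. Then $T$ has a model companion if and only if its e.c.\ models form an elementary class. This holds if, for each primitive $\varphi(\bar a)$, there is an existential $\psi(\bar a)$ such that $T\models\forall\bar a\,\neg(\varphi\wedge\psi)$ and every e.c.\ model satisfies $\forall\bar a\,(\varphi\vee\psi)$.
\end{fact}

\subsection{Uniform Noetherian properties}

An \emph{OI-ring} is a sequence of commutative rings $\mathcal R_m$ $(m\geq0)$ with a homomorphism $\mathcal R_m\to\mathcal R_{m'}$ for each increasing injection $\{1,\dots,m\}\to\{1,\dots,m'\}$, compatibly with composition. Modules over it are defined in the same way. A module is finitely generated if finitely many elements generate it under the module operations and the transition maps.

\begin{fact}[Cohen \cite{Coh}; in this form, Nagel--R\"omer \cite{NR}]\label{fact:noeth}
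Let $\Lambda$ be a Noetherian ring and let $\mathcal R$ be a quotient of the OI-ring $m\mapsto\Lambda[t_{aj}:1\leq a\leq s,\ 1\leq j\leq m]$. Then submodules of finitely generated $\mathcal R$-modules are finitely generated.
\end{fact}

Fix $n\geq1$. A \emph{functorial ideal} $L$ assigns an ideal $L(E)\subseteq\Z[E]$ to each finite abelian group $E$ of exponent dividing $n$, so that every homomorphism $E\to E'$ maps $L(E)$ into $L(E')$. If such a family is given only on the groups $(\Z/n)^m$, we extend it to all $E$ by taking images under surjections.

\begin{lemma}\label{lem:AR}
Fix $e\geq1$, and let $\fa(E)$ be the ideal generated by the elements $g^e-1$, $g\in E$.
\begin{enumerate}
\item Let $E_0,E_1$ be finite abelian groups. Let $\mathcal T$ be a submodule of a finitely generated module $\mathcal M$ over $m\mapsto\Z[E_0\times E_1^m]$, with $\fa^r\mathcal T=0$ for some $r$. Then there is $D$ such that $\fa^D\mathcal M_m\cap\mathcal T_m=0$ for all $m$.
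\item Let $L\subseteq L'$ be functorial ideals with $\fa^rL'\subseteq L$. Then there is $D$ such that $L'\cap(L+\fa^D)=L$ for all $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fact~\ref{fact:noeth} applies to the Rees ring $\bigoplus_i\fa^i$. So the submodule $\bigoplus_i(\fa^i\mathcal M\cap\mathcal T)$ of $\bigoplus_i\fa^i\mathcal M$ is generated in degrees at most some $D_0$, and $D=D_0+r$ proves (1). For (2), apply (1) to $L'/L\subseteq\Z[E_1^m]/L$ with $E_1=\prod_{d\mid n}\Z/d$. Every $E$ is a retract of some $E_1^m$.
\end{proof}

\subsection{Group-theoretic background}

From now on, except in Theorem~\ref{thm:nec} and Section~\ref{sec:ex}, $\V$ is a metabelian variety with a law $[x^n,y]=1$.

A finitely generated group in $\V$ is center-by-finite. Hence it is finitely presented, its subgroups are finitely generated, and its derived subgroup is finite by Schur's theorem. It follows that derived subgroups in $\V$ have bounded exponent. We choose $n$ so that, in addition, $\Z/n\in\V$ and $nG'=0$ for all $G\in\V$. If $\V$ has finite exponent, that exponent will do; otherwise we replace $n$ by a multiple. Put
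\[
G^\sharp=G'G^n,\qquad E_G=G/G^\sharp .
\]
Then $G^\sharp$ is an abelian verbal subgroup, it is a $\Z[E_G]$-module, and $E_{G*H}=E_G\times E_H$.

\begin{definition}
A group $G\in\V$ is \emph{$p$-primary} if $G^\sharp$ is a finite $p$-group and the $p'$-part of $E_G$ acts on it through a cyclic group whose nontrivial elements fix only $0$. It is \emph{untwisted} if this cyclic group is trivial.
\end{definition}

If $G$ is $p$-primary and not untwisted, then $G^\sharp=(g-1)G^\sharp$ for some $g$. In that case every element of $G^\sharp$ is a commutator, and $nG^\sharp=0$.

\begin{lemma}\label{lem:primary}
A finitely generated $G\in\V$ embeds in a product of primary quotients $G/K$ with $K\leq G^\sharp$.
\end{lemma}

\begin{proof}
The module $G^\sharp$ embeds in a product of finite quotients $U$ with simple socle. Each $U$ is indecomposable, so it is a $p$-group. For a $p'$-element $g\in E_G$ we have $U=(g-1)U\oplus C_U(g)$, so $g$ acts trivially or fixes only $0$. A finite abelian group acting in this way acts through a cyclic quotient.
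\end{proof}

Let $J$ be the functorial ideal whose value on $(\Z/n)^m$ consists of those $f$ such that $f(g_1,\dots,g_m)G'=0$ for all $G\in\V$ and $g_1,\dots,g_m\in G$. For finitely generated $G\in\V$, put $R_G=\Z[E_G]/J(E_G)$, and let $d\colon G\to\Omega_G$ be the universal crossed homomorphism into an $R_G$-module. Note that $nR_G=0$.

\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item $\Omega_{G*H}=(R_{G*H}\otimes_{R_G}\Omega_G)\oplus(R_{G*H}\otimes_{R_H}\Omega_H)$, and $\Omega_{F(z)}$ is free on $dz$.
\item The restriction of $d$ to $G^\sharp$ is a module homomorphism whose kernel is central in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a law of $\V$, multiply one variable by an element of $G'$. This shows that the Fox derivatives of the law lie in $J$. Hence $U\rtimes G\in\V$ for every $R_G$-module $U$. So crossed homomorphisms on the factors of a coproduct, or values on free generators, extend uniquely. This proves (1).

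The map $d$ is a module homomorphism on $G^\sharp$ because $G^\sharp$ acts trivially on $\Omega_G$. For $g\in G$, the map $x\mapsto[x,g]$ is a crossed homomorphism into the $R_G$-module $G'$, so it factors through $d$. This proves (2).
\end{proof}

\section{Main results}\label{sec:main}

Let $w$ be a tuple of elements of $(A*C)^\sharp$. If a group $H\in\V$ comes with a homomorphism from $A$, and $\beta\colon C\to H$ is a homomorphism, we write $w(\beta)$ for the image of $w$ in $H$. The trivial homomorphism is denoted by $1$. We prove the next proposition in Section~\ref{sec:str}.

\begin{propA}
\begin{enumerate}
\item There is $c$ such that, in every e.c.\ group $M\in\V$, each element of $M'$ is a product of $c$ commutators.
\item Let $A,B,C\in\V$ be finitely generated, and let $w$ be a tuple in $(A*C)^\sharp$ with $w(1)=0$. There is $N$ with the following property. Let $P=A*B^{*m}$ for some $m$, let $K\leq P^\sharp$ be normal in $P$, and let $\beta_j\colon C\to P$ be finitely many homomorphisms. Then $P/K$ embeds in some $H\in\V$ with homomorphisms $y_l,y_l'\colon C\to H$ such that
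\[
\sum_j w(\beta_j)=\sum_{l=1}^N\bigl(w(y_l)-w(y_l')\bigr)\quad\text{in }H.
\]
\end{enumerate}
\end{propA}

Fix a finite tuple $\bar r$ of words in $\bar a,\bar x$. For $G\in\V$ with a distinguished tuple $\bar a$, put
\[
\widehat G=(G*F(\bar x))/\ncl{\bar r(\bar a,\bar x)} .
\]

\begin{theorem}\label{thm:witness}
For every word $s(\bar a,\bar x)$ there is an existential formula $\psi_s(\bar a)$ such that:
\begin{enumerate}
\item If $G\in\V$ and $G\models\psi_s(\bar a)$, then $s=1$ in $\widehat G$ or $G\to\widehat G$ is not injective.
\item If $M\in\V$ is e.c.\ and $s=1$ in $\widehat M$, then $M\models\psi_s(\bar a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~A(1), the word $\theta(\bar t)=t_0^n[t_1,t_2]\cdots[t_{2c-1},t_{2c}]$ takes every value in $M^\sharp$ when $M$ is e.c. Let $\ell=|\bar a|$. For $d\mid n$ put $B_d=\langle u,\bar t\mid u^d=\theta(\bar t)\rangle$, and let $B$ be the coproduct of the $B_d$. Put
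\[
A=B^{*n\ell}*F(\bar t_1,\dots,\bar t_\ell),\qquad P_m=A*B^{*m}.
\]
Call an $\ell$-tuple in $A$ \emph{standard} if its $i$th entry is $v_i\theta(\bar t_i)$, where $v_i$ is a product of the generators $u$, in a fixed order, with exponents in $[0,n)$. There are finitely many standard tuples.

\begin{claim}
Let $M$ be e.c.\ and let $G\leq M$ be finitely generated, with $\bar a\in G$. Then $G$ embeds in some $P_m/K$, where $K\leq P_m^\sharp$, so that $\bar a$ is the image of a standard tuple.
\end{claim}

Write $E_G$ as a direct sum of at most $n$ homocyclic groups of prime power exponent. Applying the Smith normal form in each, we get a cyclic decomposition in which $\bar a$ involves only the first $n\ell$ summands (some may be trivial). Lift the generators of the summands to elements $g_j\in G$, and append generators of $G^\sharp$ to this list. Let $d_j$ be the order of $g_j$ in $E_G$.

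Let $u_j$ be the generator $u$ of $B_{d_j}$ in the $j$th copy of $B$. Since $g_j^{d_j}\in M^\sharp$, there is a homomorphism $\pi\colon P_m\to M$ sending $u_j$ to $g_j$, and sending a standard tuple whose $v_i$ involve only the $u_j$ to $\bar a$. Let $Q$ be the subgroup generated by the $u_j$ and this tuple, so that $\pi(Q)=G$. The assignment $g_j\mapsto u_j$ defines a homomorphism $E_G\to E_{P_m}$, and the composite $Q\to G\to E_G\to E_{P_m}$ is the natural map. Hence $Q\cap\ker\pi$ lies in $K:=P_m^\sharp\cap\ker\pi$, and $G\cong QK/K$. This proves the claim.

\smallskip
Fix a standard tuple and call it $\bar a$. Let $\Xi$ be the finite set of ordered monomials in $\bar x$ with exponents in $[0,n)$. For a group $P$ with a homomorphism from $A$, define a homomorphism
\[
\Theta_P\colon(P^\sharp)^\Xi\to\widehat P,\qquad \nu\mapsto\prod_{\xi\in\Xi}\xi\,\nu_\xi\,\xi^{-1}.
\]
It is natural in $P$. If $K\leq P^\sharp$ is normal in $P$, its normal closure in $P*F(\bar x)$ is $\sum_\xi\xi K$. Therefore
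\begin{equation}\label{eq:cert}
s=1\text{ in }\widehat{P/K}\iff s\in\Theta_P(K^\Xi).
\end{equation}

Let $W_m$ consist of the elements of $\ker\Theta_{P_m}$ that are killed by the retraction $P_m\to A$. The module $m\mapsto(P_m^\sharp)^\Xi$ over $m\mapsto\Z[E_{P_m}]$ is finitely generated, since $P_m^\sharp$ is generated as a module by commutators and $n$th powers of generators. By Fact~\ref{fact:noeth}, its submodule $(W_m)$ has finitely many generators $w_a$. Consider the tuples
\begin{itemize}
\item $z\cdot w_a$ and $-z\cdot w_a$, where $z$ is a new free generator;
\item $v_\xi(z)$ for $\xi\neq1$, with $z^n$ in position $\xi$, $z^{-n}$ in position $1$, and trivial entries elsewhere.
\end{itemize}
Each of them is killed by $\Theta$; for $v_\xi$ this holds because $z^n$ is central. Add them up, using disjoint generators outside $A$. We obtain a finitely generated group $C$ and a tuple $w\in((A*C)^\sharp)^\Xi$ with $w(1)=0$ and $\Theta(w)=1$. Every element of $W_m$, and every $v_\xi(g)$ with $g\in P_m$, is a sum of values $w(\beta)$ with $\beta\colon C\to P_m$. Let $N$ be given by Proposition~A(2).

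Put $Z=\ker(A\to\widehat A)$ and $W_*=\ker\Theta_A$. Both are finitely generated. Let $\mathcal N$ be a finite, possibly empty, set of representatives of $\Theta_A^{-1}(s)$ modulo $nW_*$. The formula $\psi_s$ says that, for some standard tuple, there is a homomorphism $\alpha$ from $A$ that takes this tuple to the given one and satisfies one of the following:
\begin{itemize}
\item[(a)] $\alpha(Z)\neq1$;
\item[(b)] $\alpha(\nu_0)+\sum_{l=1}^N(w(y_l)-w(y_l'))=0$ for some $\nu_0\in\mathcal N$ and some homomorphisms $y_l,y_l'$ from $C$.
\end{itemize}
This is existential, because $A$ and $C$ are finitely presented. If (a) holds in $G$, then $G\to\widehat G$ is not injective. If (b) holds in $G$, applying $\Theta_G$ gives $s=1$ in $\widehat G$. This proves (1).

For (2), note that $s=1$ in $\widehat G$ for every sufficiently large finitely generated $G\leq M$. By compactness and existential closedness, it suffices to embed each such $G$ in a model of $\psi_s(\bar a)$ in $\V$. By the claim, we may replace $G$ by $P_m/K$. If $Z\not\leq K$, then (a) holds, so assume $Z\leq K$.

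By \eqref{eq:cert}, $s=\Theta(\nu)$ for some $\nu\in K^\Xi$. The retraction of $\nu$ to $A$ also maps to $s$. Hence
\[
\nu=\nu_0+n\mu+\nu',\qquad \nu_0\in\mathcal N,\quad \mu\in W_*,\quad \nu'\in W_m .
\]
The entries $\mu_\xi^n$ of $n\mu$ are central, so their product lies in $Z\leq K$. Thus $n\mu\equiv\sum_{\xi\neq1}v_\xi(\mu_\xi)$ modulo $K^\Xi$. It follows that $\nu_0+\sum_jw(\beta_j)=0$ in $P_m/K$ for suitable $\beta_j\colon C\to P_m$. Proposition~A(2) now gives an extension satisfying (b).
\end{proof}

\begin{corollary}\label{cor:suff}
Every metabelian variety with a law $[x^n,y]=1$ has a model companion.
\end{corollary}

\begin{proof}
Let $\varphi(\bar a)$ say that some $\bar x$ satisfies $\bar r=1$ and $s_j\neq1$ for all $j$. Put
\[
\psi(\bar a)=\bigvee_j\psi_{s_j}(\bar a)\ \vee\ \exists g\,\bigl(g\neq1\wedge\psi_g(\bar a,g)\bigr),
\]
where in the last term $g$ is an additional parameter and also serves as the word $s$. A solution of $\varphi$ in $G$ gives a retraction $\widehat G\to G$ that kills no $s_j$, so $\psi$ fails in $G$. If $M$ is e.c.\ and $\varphi(\bar a)$ fails in $M$, then some $s_j$ or some nontrivial $g\in M$ dies in $\widehat M$, so $\psi(\bar a)$ holds. Apply Fact~\ref{fact:mc}.
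\end{proof}

The next theorem completes the proof of the Main Theorem.

\begin{theorem}\label{thm:nec}
A solvable variety $\V$ with a model companion satisfies $[x^n,y]=1$ for some $n\geq1$.
\end{theorem}

\begin{proof}
Suppose not. Let $M$ be an $\aleph_1$-saturated e.c.\ group in $\V$. It has elements of infinite order. We will find $a,b\in M$ with $C_M(b)\subseteq C_M(a)$, and a homomorphism $\pi\colon M\to H\in\V$ such that $\pi(b)=1$ and $\pi(a)$ is not central. This is a contradiction. Indeed, embed $M$ in $M\times H$ as the graph of $\pi$. Some element of $1\times H$ commutes with $b$ but not with $a$, and $M$ is e.c.

Let $i$ be least such that the factor $M^{(i)}/M^{(i+1)}$ of the derived series is not torsion.

Case 1: $i=0$. Take $b$ of infinite order modulo $M'$. Consider the partial type in $a$ which says that $C_M(b)\subseteq C_M(a)$ and that $a^sb^t\notin M'$ for all integers $s\neq0$ and $t$. Each finite part is satisfied by a large power of $b$, so the type is realized. There is then a homomorphism $M\to\Q$ with $a\mapsto1$ and $b\mapsto0$. By assumption and compactness, some homomorphism $\Q\to H\in\V$ takes $1$ to a noncentral element. Let $\pi$ be the composite.

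Case 2: $i\geq1$. The group $M/M^{(i)}$ is locally finite, and it acts on $U=(M^{(i)}/M^{(i+1)})\otimes\Q\neq0$. The action is not trivial. Otherwise a quotient of $M$ would be locally finite modulo its center and have a non-torsion derived subgroup, contrary to Schur's theorem. So there are $g\in M$ and $b\in M^{(i)}$ whose image $\bar b$ is a nonzero element of $(1-g)U$. As $g$ acts with finite order, $\bar b=\rho(g)(1-g)\bar b$ for some $\rho\in\Q[t]$. Let $c$ be the sum of the absolute values of the coefficients of $\rho$.

Suppose that $[b^r,g]$ is a product of at most $N$ conjugates of $b^{\pm1}$, where $r\geq1$. The conjugating elements and $g$ act on $U$ through a finite group. An invariant norm on the span of the orbit of $\bar b$ gives
\[
r\|\bar b\|\leq c\,\|r(1-g)\bar b\|\leq cN\|\bar b\|,
\]
so $r\leq cN$. By saturation there is $a$ with $C_M(b)\subseteq C_M(a)$ and $[a,g]\notin\ncl b$. Take $H=M/\ncl b$.
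\end{proof}

\section{Structural analysis}\label{sec:str}

Fix a prime $p$, and let $q=p^k$ be the largest power of $p$ dividing $n$. In this section $J$ stands for $J+(q)$. For $0\leq i\leq k$, let $\fa_i$ be the functorial ideal generated by the elements $g^{p^i}-1$, where $g$ is a $p$-element. Lemma~\ref{lem:AR} applies to these ideals, and $\fa_k=0$. Constants may depend on $p$, but they can be taken to be the same for all $p\nmid n$.

We first give a condition under which a linear functional respects $J$. The definition depends on an integer $D$.

\begin{definition}
Let $\Lambda$ be a commutative $\Z[E]$-algebra and $Z$ a finite abelian group of exponent dividing $q$. A function $Z\to\Lambda$ is \emph{$i$-regular} if, modulo $\fa_i^D\Lambda$, it is a sum of pointwise products $f\sigma$, where $\sigma\colon Z\to E$ is a homomorphism and $f\colon Z\to\Lambda$ is constant on the cosets of $Z^{p^i}$.
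\end{definition}

\begin{lemma}\label{lem:regular}
For all sufficiently large $D$, and all $E$ and $Z$, the following holds. A function $Z\to(\Z/q)[E]$ that is $i$-regular for every $0\leq i\leq k$ maps $J(E\times Z)$ into $J(E)$.
\end{lemma}

\begin{proof}
We construct functorial ideals $J_i\supseteq\fa_i^D$ with $J=J_0\cap\dots\cap J_k$, such that $J_i(E)$ is homogeneous for the grading of $\Z[E]$ by $E/E^{p^i}$. This suffices, because each $f\sigma$ as above maps $J_i(E\times Z)$ into $J_i(E)$.

Put $L_k=J$. Suppose that $i\geq1$ and that $L_i$ is defined and contains a power of $\fa_i$. On $(\Z/n)^m$, let $J_i$ consist of those $f$ such that
\[
f\cdot(z_1^{p^{i-1}}-1)\cdots(z_r^{p^{i-1}}-1)\in L_i
\]
for some $r$. Here $z_1,\dots,z_r$ are \emph{fresh}: they generate the $p$-parts of distinct new factors $\Z/n$. Extend $J_i$ to all $E$ by taking images. By Fact~\ref{fact:noeth}, one $r$ works for all $f$ and $m$, so $\fa_{i-1}^rJ_i\subseteq L_i$. By Lemma~\ref{lem:AR}(2), the ideal $L_{i-1}=L_i+\fa_{i-1}^{D'}$ satisfies $J_i\cap L_{i-1}=L_i$ for large $D'$. Finally put $J_0=L_0$. Then $J=\bigcap_iJ_i$, and $\fa_i^D\subseteq J_i$ for large $D$.

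It remains to prove homogeneity for $i\geq1$, and we may work on $(\Z/n)^m$. Let $f=\sum_gf_gg\in J_i$, and let $a(g)\in\Z/q$ be one coordinate of $g$, reduced modulo $q$. For fresh $z$, the substitution $g\mapsto gz^{a(g)}$ preserves $J_i$. Hence $\sum_gf_g\,h(a(g))\,g\in J_i$ whenever $h(a)$ is a polynomial in fresh elements $z$ and their powers $z^a$.

Fix $0\leq b<p^i$, and put
\[
h_1(a)=\prod_{0\leq b'<p^i,\ b'\neq b}(z_{b'}^a-z_{b'}^{b'}),\qquad \tau_1=h_1(b).
\]
Modulo $\fa_i$, $h_1(a)$ equals $\tau_1$ if $a\equiv b\pmod{p^i}$, and $0$ otherwise. Take $D$ copies $h_1^{(s)},\tau_1^{(s)}$ in disjoint fresh elements, and put
\[
h_2=\prod_s\tau_1^{(s)}-\prod_s\bigl(\tau_1^{(s)}-h_1^{(s)}\bigr).
\]
Let $h_3$ be the product of $D$ disjoint copies of $h_2$, and let $\tau$ be the product of all $D^2$ copies of $\tau_1$. Modulo $\fa_i^D$, $h_3(a)$ equals $\tau$ if $a\equiv b\pmod{p^i}$, and $0$ otherwise. So $\tau\sum_{a(g)\equiv b}f_gg\in J_i$. Now $\tau$ is a product of factors $z^b-z^{b'}$ in distinct fresh elements, and each factor divides $z^{p^{i-1}}-1$. By the definition of $J_i$, we get $\sum_{a(g)\equiv b}f_gg\in J_i$.
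\end{proof}

We next recall a pigeonhole design of the kind introduced in \cite{BCEIP}. Given $D\geq1$, put $N_0=D(D+1)/2$. A \emph{placement} of a finite set $S\subset\mathbb N$ is a map $\iota\colon S\to\{0,1,\dots,N_0\}$ that takes each nonzero value at most once. It is \emph{total} if it does not take the value $0$.

\begin{lemma}\label{lem:php}
There are integer weights $\mu_S(\iota)$ on the placements of $S$ such that $\mu_\emptyset=1$, the marginal of $\mu_S$ on $T\subseteq S$ is $\mu_T$, and $\mu_S$ is supported on total placements when $|S|\leq D$.
\end{lemma}

\begin{proof}
Partition $\{1,\dots,N_0\}$ into sets of sizes $1,\dots,D$. If $1\leq|S|\leq D$, let $h_S$ be a bijection from $S$ onto the set of size $|S|$. If $|S|>D$, let $h_S=0$. Define recursively
\[
\mu_S=\sum_{\emptyset\neq T\subseteq S}(-1)^{|T|-1}\,\delta_{h_S|T}\otimes\mu_{S\setminus T},
\]
where $\delta$ denotes a point mass. The support conditions follow by induction. When we forget $j\in S$, the terms for $T$ and $T\cup\{j\}$ cancel for each nonempty $T\not\ni j$. Only $\mu_{S\setminus\{j\}}$ remains.
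\end{proof}

Let $Y$ be a finite abelian group of exponent dividing $q$, and let $u_j\colon Y\to E$ $(j\in S)$ be homomorphisms. For a placement $\iota$, define $\sigma_\iota\colon Y^{N_0}\to E$ by $\sigma_\iota(g_1,\dots,g_{N_0})=\prod_ju_j(g_{\iota(j)})$, where $g_0=1$. Put
\[
\Phi^0=\sum_\iota\mu_S(\iota)\,\sigma_\iota,\qquad \Phi^0_j=\sum_{\iota(j)=0}\mu_S(\iota)\,\sigma_\iota .
\]
Then
\begin{equation}\label{eq:small}
\Phi^0_j\text{ takes values in }\fa_0^D .
\end{equation}
To see this, expand $\sigma_\iota$ as the sum over $T\subseteq S\setminus\{j\}$ of $\prod_{j'\in T}(u_{j'}(g_{\iota(j')})-1)$. If $|T|\geq D$, this product lies in $\fa_0^D$. If $|T|<D$, its contribution to $\Phi^0_j$ is zero, since $\mu_{T\cup\{j\}}$ is supported on total placements.

We need a version of $\Phi^0$ with no error term.

\begin{definition}
A \emph{point} over a commutative ring $\Lambda$ is a homomorphism $Y\to\Lambda^\times$. A \emph{cycle} is a formal integer combination $X=\sum_jc_j[x_j]$ of points. For $\tau\in I(Y)$ put $\tau(X)=\sum_jc_j\tau(x_j)$. Let $y_l,y_l'$ $(1\leq l\leq N)$ be the coordinate points over $\Lambda[Y^{2N}]$. A function $\Psi\colon Y^{2N}\to\Lambda$ \emph{solves} $X$ if $\Psi(1)=1$ and $\Psi$ vanishes on the ideal generated by the elements
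\[
\sum_l\bigl(\tau(y_l)-\tau(y_l')\bigr)-\tau(X)\qquad(\tau\in I(Y)).
\]
\end{definition}

The constant function $\one$ solves the zero cycle. If $\Psi$ solves $X$ and $\Psi'$ solves $X'$, then their product $\Psi\otimes\Psi'$ on disjoint coordinates solves $X+X'$. An integer combination of solutions of $X$ with coefficient sum $1$ also solves $X$.

\begin{lemma}\label{lem:free}
There is $N$ such that every cycle $X$ over a $\Z/q$-algebra $\Lambda$ has a solution $\Psi_X\colon Y^{2N}\to\Lambda$. The solutions can be chosen to commute with ring homomorphisms and to satisfy $\Psi_0=\one$.
\end{lemma}

\begin{proof}
We use only the coordinates $y_l$; the function will be constant in the $y_l'$. Write $Y=\prod_b\langle g_b\rangle$. Let $\tau_1,\dots,\tau_r$ be the nonconstant monomials $\prod_b(g_b-1)^{e_b}$ with $0\leq e_b<|g_b|$, ordered by degree. They form a basis of $I=I(Y)$, and
\begin{equation}\label{eq:tri}
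I\tau_a\subseteq\Z\tau_{a+1}+\dots+\Z\tau_r+pI .
\end{equation}
For $X=\sum_jc_j[x_j]$ define a power series in $t=(t_1,\dots,t_r)$ by
\[
H_X(t)=\prod_j\Bigl(1+\sum_a\tau_a(x_j)t_a\Bigr)^{c_j}=\sum_\alpha m_\alpha(X)\,t^\alpha .
\]
Let $\Gamma$ be the ring generated by the $m_\alpha$, regarded as functions of a cycle $X$ over an arbitrary commutative ring. Let $\fg_a$ be the ideal generated by those $m_\alpha$ for which $t^\alpha$ involves one of $t_a,\dots,t_r$. Then $\fg_{r+1}=0$, and $\fg_1$ consists of the functions that vanish on the zero cycle.

A \emph{rule} is a function $\Psi\colon Y^N\to\Gamma$ with $\Psi(1)=1$ that becomes $\one$ on the zero cycle. Put $X_N=\sum_l[y_l]$. Since $H_{X-X_N}=H_X/H_{X_N}$, each $f\in\Gamma$ gives an element $f(X-X_N)\in\Gamma[Y^N]$. The \emph{errors} of $\Psi$ at $f$ are the finitely many elements $\Psi(z\,f(X-X_N))$, $z\in Y^N$. They are additive in $f$, and they lie in $\fg_1$ if $f$ does.

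Two rules $\Psi,\Psi'$ on disjoint coordinates can be composed. First apply $\Psi$ to the cycle $X-X_{N'}$ formed with the coordinates of $\Psi'$, and then apply $\Psi'$. The errors of the composite at $f$ are the errors of $\Psi'$ at the errors of $\Psi$ at $f$.

\begin{claim}
For every finite $\mathcal F\subset\fg_a$, some rule has all its errors at $\mathcal F$ in $\fg_{a+1}+p\fg_1$.
\end{claim}

Let $\mathfrak h=\fg_{a+1}+p\Gamma$, let $e_d\in\Gamma$ be the coefficient of $t_a^d$, and let $\mathbf e$ be the $a$th unit vector. By \eqref{eq:tri}, $H_X(t)H_X(s\mathbf e)\equiv H_X(t+s\mathbf e)$ modulo $\mathfrak h$. Comparing coefficients gives
\[
e_be_d\equiv\binom{b+d}{d}e_{b+d},\qquad m_{\alpha+d\mathbf e}\equiv m_\alpha e_d\quad\text{if }\alpha_a=0 .
\]
So we can choose $N$, with $N+1$ a power of $p$, such that $\mathcal F\subset(e_1,\dots,e_N)+\mathfrak h$.

The products $\prod_l\lambda_l(y_l)$ with $\lambda_l\in\{1,\tau_1,\dots,\tau_r\}$ form a basis of $\Z[Y^N]$. Let $\Psi$ send $\prod_{l\in T}\tau_a(y_l)$ to $(-1)^{|T|}e_{|T|}$, and all other basis elements to $0$. This is a rule. Let $\mathfrak n$ be the largest ideal of $\Gamma[Y^N]$ that $\Psi$ maps into $\mathfrak h$. It contains $\mathfrak h$, and by \eqref{eq:tri} it contains $\tau_{a'}(y_l)$ for all $a'>a$.

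We check that $e_d(X_N)-e_d\in\mathfrak n$ for $d\leq N$. Here $e_d(X_N)=\sum_{|T'|=d}\prod_{l\in T'}\tau_a(y_l)$. Multiply by a basis element $\lambda$. By \eqref{eq:tri}, the terms in which $T'$ meets the support of $\lambda$ lie in $\mathfrak n$. So we need only consider $\lambda=\prod_{l\in T}\tau_a(y_l)$, say with $|T|=b$. Since $\binom{N-b}{d}\equiv\binom{-1-b}{d}=(-1)^d\binom{b+d}{d}$ modulo $p$, we have
\[
\Psi(\lambda\,e_d(X_N))\equiv(-1)^{b+d}\binom{N-b}{d}e_{b+d}\equiv(-1)^be_be_d=\Psi(\lambda)e_d\pmod{\mathfrak h},
\]
as required.

It follows that $\mathfrak n$ contains the coefficients of $t_a,\dots,t_a^N$ in $H_X/H_{X_N}$, and all coefficients of monomials that involve some $t_{a'}$ with $a'>a$. So the errors at $\mathcal F$ lie in $\mathfrak h\cap\fg_1=\fg_{a+1}+p\fg_1$. This proves the claim.

\smallskip
By additivity, any finite subset of $p^e\fg_a+p^{e+1}\fg_1$ has its errors in $p^e\fg_{a+1}+p^{e+1}\fg_1$ for a suitable rule. Start with the functions $\tau_a(X)$, which are the coefficients of the $t_a$, and compose $kr$ such rules. The errors of the composite lie in $q\fg_1$. Evaluating it at $X$ gives $\Psi_X$.
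\end{proof}

The solutions in Lemma~\ref{lem:free} need not respect $J$. We correct them one power of $p$ at a time.

\begin{proposition}\label{prop:design}
Let $D$ be as in Lemma~\ref{lem:regular}. There is $N\geq N_0$ such that, for every $E$ and every finite family of homomorphisms $u_j\colon Y\to E$, some function $\Phi\colon Y^{2N}\to\Z[E]$ has the following properties.
\begin{enumerate}
\item Modulo $q$, $\Phi$ solves $\sum_j[u_j]$.
\item $\Phi$ maps $J(E\times Y^{2N})$ into $J(E)$.
\item $\Phi\equiv\Phi^0$ modulo $\fa_0^D$, where $\Phi^0$ uses the coordinates $y_1,\dots,y_{N_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with universal $u_j$. For $0\leq i\leq k$, put $Y_i=Y/Y^{p^i}$ and $\Lambda^i_S=(\Z/q)[(Y\times Y_i)^S]$. For $j\in S$ this ring has coordinate points $u_j$ and $v_j$, where $v_j$ factors through $Y_i$. Regularity refers to the group $Y^S$ generated by the values of the $u_j$. Let $\pi_j$ be the ring endomorphism that substitutes $v_j$ for $u_j$. Let $\mathfrak d_S$ be the sum of the ideals $\prod_{j\in T}\ker\pi_j$, over all $T\subseteq S$ with $|T|=D$.

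A family of functions $F_S$ with values in $\Lambda^i_S$ is \emph{local} if $\pi_jF_S=F_{S\setminus\{j\}}$ for $j\in S$. For a local family, $F_S=\sum_{T\subseteq S}\prod_{j\in T}(1-\pi_j)F_T$. As $\Lambda_S^i$ is a tensor product over $j$, the terms with $|T|\geq D$ take values in $\mathfrak d_S$. Therefore
\begin{equation}\label{eq:local}
\text{modulo $\mathfrak d_S$, $F_S$ is an integer combination of the $F_T$ with $|T|<D$.}
\end{equation}

An \emph{$i$-system} is a local family $\Psi_S\colon Y^{2N}\to\Lambda^i_S$, with $N$ independent of $S$ and $\Psi_\emptyset=\one$, such that $\Psi_S$ solves $\sum_{j\in S}([u_j]-[v_j])$ and is $i'$-regular for $i<i'\leq k$. Lemma~\ref{lem:free} gives a $k$-system. Suppose that an $i$-system $\Psi$ is given.

\smallskip
\emph{Step 1: correction.} Choose $h\geq1$ with $I(Y_i)^h\subseteq q\Z[Y_i]$, taking $h=1$ if $i=0$. For $\emptyset\neq T\subseteq\{1,\dots,h\}$, let $\sigma_{j,T}$ be the homomorphism on $Y^{2h}$ that sends $(y_l,y_l')$ to
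\[
(u_j,v_j)\ \text{ if }l=\min T,\qquad (v_j,v_j)\ \text{ for the other }l\in T,\qquad (1,1)\ \text{ if }l\notin T .
\]
Each $\sigma_{j,T}$ solves $[u_j]-[v_j]$. Hence so does $\Delta_j=\sum_T(-1)^{|T|-1}\sigma_{j,T}$. Moreover $\pi_j\Delta_j=\one$, because its value at $(g_l,g_l')_l$ is $1-\prod_{l\leq h}(1-v_j(g_lg_l'))=1$.

Take $N_0$ new groups of $2h$ coordinates. For a placement $\iota$ of $S$, let $\Delta_\iota$ be the product that uses $\Delta_j$ on group number $\iota(j)$ when $\iota(j)\neq0$, and $\one$ on the unused groups. Put
\[
\Psi'_S=\sum_\iota\mu_S(\iota)\;\Delta_\iota\otimes\Psi_{\iota^{-1}(0)} .
\]
Each product solves $\sum_{j\in S}([u_j]-[v_j])$ and is $i'$-regular for $i'>i$, and the weights have sum $1$. The map $\pi_j$ turns the product for $\iota$ into the product for $\iota|_{S\setminus\{j\}}$. By Lemma~\ref{lem:php}, $\Psi'$ is therefore an $i$-system.

If $|S|\leq D$, only total placements occur, so $\Psi'_S$ is an integer combination of homomorphisms into $(Y\times Y_i)^S$. By \eqref{eq:local}, every $\Psi'_S$ is congruent modulo $\mathfrak d_S$ to an $i$-regular function.

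\smallskip
\emph{Step 2: descent.} Suppose $i\geq1$. Adjoin the coordinate points $v_j'$ of $Y_{i-1}^S$. Lemma~\ref{lem:free}, applied to $Y_i$, gives a solution $\Psi''_S$ of $\sum_j([v_j]-[v_j'])$ that is constant on the cosets of $p^i$th powers. Then $\Psi'_S\otimes\Psi''_S$ solves $\sum_j([u_j]-[v_j'])$.

Choose a section $s\colon Y_i\to Y$ with $s(1)=1$. Let $\phi$ be the $\Lambda^{i-1}_S$-linear map that removes the $v_j$ by
\[
\prod_jv_j(g_j)\longmapsto\prod_ju_j(s(g_j))\qquad(g_j\in Y_i).
\]
We claim that $\phi\circ(\Psi'_S\otimes\Psi''_S)$ is an $(i-1)$-system. By linearity, it solves $\sum_j([u_j]-[v_j'])$ and is $i'$-regular for $i'>i$.

Modulo $\fa_i$, the $j$th factor of $\phi$ is the ring homomorphism $v_j\mapsto u_j$, which kills $\ker\pi_j$. So $\phi$ maps the ideal generated by $\mathfrak d_S$ into $\fa_i^D$. By Step~1, the new function is $i$-regular as well.

Finally, after we substitute $v_j'$ for $u_j$, the $j$th factor of $\phi$ becomes the substitution of $v_j'$ for $v_j$. These two substitutions turn $\Psi'_S$ into $\Psi'_{S\setminus\{j\}}$ and $\Psi''_S$ into $\Psi''_{S\setminus\{j\}}$. So the new family is local, and the claim holds.

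\smallskip
Repeating the two steps, we reach $i=0$, where we perform Step~1 once more. Now $v_j=1$ and $\mathfrak d_S\subseteq\fa_0^D$, so $\Psi'_S$ solves $\sum_j[u_j]$ and is $i$-regular for all $i$. We also have $\Delta_\iota=\sigma_\iota$. The family $\Psi'_S-\Phi^0$ is local and vanishes for $|S|\leq D$, so it takes values in $\fa_0^D$ by \eqref{eq:local}. Substitute the given $u_j$, and lift the result to $\Z[E]$ so that (3) holds. Property (2) follows from Lemma~\ref{lem:regular}.
\end{proof}

We can now prove Proposition~A.

\begin{proof}[Proof of Proposition A(1)]
By compactness and Lemma~\ref{lem:primary}, it suffices to treat a finitely generated $p$-primary group $G$. Given $b=\sum_j[a_j,a_j']\in G'$, we must write $b$ as a bounded product of commutators in an extension of $G$. We may assume that $G$ is untwisted and that $p\mid n$.

Let $L(E)$ consist of those $f$ such that $f\cdot(z-1)\in J(E\times\langle z\rangle)$, where $z$ has order $q$. This is a functorial ideal, and $\fa_0L\subseteq J\subseteq L$. By Lemma~\ref{lem:AR}(2), choose $D$ with $L\cap\fa_0^D\subseteq J$. Choose $h$ with $(z-1)^h\equiv0$ modulo $q$. Put
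\[
\Pi=G*F(y_l,z_l:1\leq l\leq N_0+h),\qquad \varepsilon=\sum_l[y_l,z_l]-b .
\]
We show that $G$ embeds in $\Pi/\ncl\varepsilon$. Let $g=\lambda\varepsilon\in G$ with $\lambda\in\Z[E_\Pi]$. Taking the coefficient of $dz_l$ in $dg$ gives $\lambda(y_l-1)\in J$ for all $l$.

Project $E_\Pi$ onto its $p$-part. For $T\subseteq\{N_0+1,\dots,N_0+h\}$, let $\lambda_T$ be obtained from the projection of $\lambda$ by sending $y_l$ to a new element $z$ of order $q$ for $l\in T$, and sending all other generators of index greater than $N_0$ to $1$. Then $\lambda_T(z-1)\in J$ for $T\neq\emptyset$, and $\sum_T(-1)^{|T|}\lambda_T$ is a multiple of $(z-1)^h$. Hence $\lambda_\emptyset\in L$.

For a placement $\iota$, map $\Pi$ to $G$ by sending $(y_l,z_l)$ to $(a_j,a_j')$ if $\iota(j)=l$, and the remaining new generators to $1$. Take $Y=(\Z/q)^2$, and let $u_j$ be given by the $p$-parts of $a_j,a_j'$ in $E_G$. Since $G$ is untwisted, summing over $\iota$ with the weights $\mu_S(\iota)$ gives
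\[
g=-\sum_j\Phi^0_j(\lambda_\emptyset)\,[a_j,a_j'] .
\]
Each coefficient lies in $L$ by functoriality and in $\fa_0^D$ by \eqref{eq:small}. So it lies in $J$, and $g=0$.
\end{proof}

\begin{proof}[Proof of Proposition A(2)]
Solutions in several groups combine to a solution in their product, and short sums can be padded with trivial homomorphisms. By Lemma~\ref{lem:primary}, we may therefore assume that $P/K$ is $p$-primary. Put $E=E_P$. Let $E_0$ be the group of $p'$-elements of $E$ that act trivially on $P^\sharp/K$.

\smallskip
\emph{Step 1: reduction to one class.} Classify the $\beta_j$ by the induced maps from $C$ to the $p'$-part of $E/E_0$. This is a cyclic group of order at most $n$, so the number of classes is bounded. Choose a representative of each class, taking $1$ for the trivial class. If a nontrivial class occurs, then $n(P^\sharp/K)=0$. So, up to boundedly many terms, we may subtract from each $w(\beta_j)$ the value of $w$ at its representative.

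Now replace $C$ by a coproduct of boundedly many copies of $C$, one for each class, and replace $w$ by the sum of its copies. Let $\beta_0$ consist of the representatives. Replace $\beta_j$ by the homomorphism that agrees with $\beta_j$ on the copy for its class and with $\beta_0$ on the other copies. We are reduced to treating
\[
b=\sum_{j\in S}\bigl(w(\beta_j)-w(\beta_0)\bigr),
\]
where all $\beta_j$ lie in the class of $\beta_0$.

\smallskip
\emph{Step 2: the extension.} The kernel of $d$ on $P^\sharp$ is killed by $\fa_0$, by Lemma~\ref{lem:omega}(2), and it is natural in $P=A*B^{*m}$. By Lemma~\ref{lem:AR}(1), we can choose $D$, independent of $m$ and large enough for Lemma~\ref{lem:regular}, such that
\begin{equation}\label{eq:sep}
\fa_0^DP^\sharp\cap\ker d=0 .
\end{equation}
Let $Y$ be the $p$-part of $E_C$, and define $u_j\colon Y\to E$ by $u_j(g)=\beta_j(g)\beta_0(g)^{-1}$. Take $N$ and $\Phi$ from Proposition~\ref{prop:design}. Choose $h\geq1$ with $I(Y)^h\subseteq q\Z[Y]$. Add $h$ \emph{spare} pairs of coordinates on which $\Phi$ is constant, and increase $N$ accordingly.

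Let $\Pi=P*C^{*2N}$, with inclusions $y_l,y_l'\colon C\to\Pi$. Put $Z=E_C^{2N}$ and
\[
\varepsilon=\sum_{l=1}^N\bigl(w(y_l)-w(y_l')\bigr)-b .
\]
We show that $P/K$ embeds in $\Pi/\ncl{K,\varepsilon}$. An element $g\in P$ that dies in this quotient lies in $P^\sharp$ and can be written as
\begin{equation}\label{eq:kill}
g=\lambda\cdot\varepsilon+\sum_{z\in Z}z\,n_z ,
\end{equation}
where $n_z\in K$, $\lambda$ is a tuple in $\Z[E\times Z]$, and the dot denotes the scalar product of tuples.

Define a homomorphism $\chi\colon E\times Z\to E\times Y^{2N}$ that fixes $E$ and sends $z\in Z$ to $(\beta_0(z),z_p)$. Here $\beta_0$ is applied to every coordinate and the results are multiplied, and $z_p$ is the $p$-part of $z$. Localize all modules at $p$, and let $e$ be the averaging idempotent of $E_0$. By Step~1,
\begin{equation}\label{eq:class}
e\,\beta_j(x)=e\,\beta_0(x)\,u_j(x_p)\qquad(x\in E_C).
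\end{equation}
Put
\[
\delta=e\Bigl(g-\sum_z\Phi\chi(z)\,n_z\Bigr).
\]
Since $e$ acts as the identity on the $p$-group $P^\sharp/K$, it suffices to prove $\delta=0$. By \eqref{eq:sep}, this follows from the next two steps.

\smallskip
\emph{Step 3: $\delta\in\fa_0^DP^\sharp$.} For a placement $\iota$, let $\rho_\iota\colon\Pi\to P$ fix $P$, send $y_l$ to $\beta_j$ if $\iota(j)=l$, and map all other copies of $C$ by $\beta_0$. Then
\[
\rho_\iota(\varepsilon)=-\sum_{\iota(j)=0}\bigl(w(\beta_j)-w(\beta_0)\bigr),
\]
and $e\rho_\iota=e\,\sigma_\iota\chi$ on $\Z[E\times Z]$ by \eqref{eq:class}. Apply $e\rho_\iota$ to \eqref{eq:kill} and sum with the weights $\mu_S(\iota)$. This gives
\[
\delta=-e\sum_j\Phi^0_j\chi(\lambda)\cdot\bigl(w(\beta_j)-w(\beta_0)\bigr)-e\sum_z(\Phi-\Phi^0)\chi(z)\,n_z .
\]
Both sums lie in $\fa_0^DP^\sharp$, by \eqref{eq:small} and Proposition~\ref{prop:design}(3).

\smallskip
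\emph{Step 4: $d\delta=0$.} Write $dw=d_Aw+d_Cw$ according to Lemma~\ref{lem:omega}(1). For $\beta\colon C\to\Pi$, denote the images of the two terms in $\Omega_\Pi$ by $d_Aw(\beta)$ and $d_Cw(\beta)$. The first depends only on the map $E_C\to E_\Pi$ induced by $\beta$.

Apply $d$ to \eqref{eq:kill}, and decompose $\Omega_\Pi$ by Lemma~\ref{lem:omega}(1). In the summand that belongs to $y_l$ we obtain
\begin{equation}\label{eq:dy}
\lambda\cdot d_Cw(y_l)=0 .
\end{equation}
By Proposition~\ref{prop:design}(2), $\Phi\chi$ induces an $R_P$-linear map from the localized summand $R_\Pi\otimes\Omega_P$ to the localization of $\Omega_P$. Apply this map to the component of the equation in that summand, and multiply by $e$. The terms involving $d_Aw$ cancel, by \eqref{eq:class} and Proposition~\ref{prop:design}(1). What remains is
\begin{equation}\label{eq:rest}
d\delta=-e\,\Phi\chi(\lambda)\cdot\sum_{j\in S}\bigl(d_Cw(\beta_j)-d_Cw(\beta_0)\bigr).
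\end{equation}

Fix $j\in S\cup\{0\}$, and put $u_0=1$. For a set $T$ of spare indices, consider the endomorphism of $\Pi$ that sends $y_l$ to $\beta_j$ for $l\in T$, maps the other spare copies of $C$ by $\beta_0$, and fixes everything else. Let $\lambda_T$ be the image of $\lambda$. For $T\neq\emptyset$, \eqref{eq:dy} gives $\lambda_T\cdot d_Cw(\beta_j)=0$. By \eqref{eq:class}, the entries of $e\sum_T(-1)^{|T|}\lambda_T$ lie in the ideal generated by $u_j(I(Y))^h$, so they vanish modulo $q$. Hence $e\lambda_\emptyset\cdot d_Cw(\beta_j)=0$.

Since $\Phi\chi(\lambda_\emptyset)=\Phi\chi(\lambda)$, we get $e\,\Phi\chi(\lambda)\cdot d_Cw(\beta_j)=0$. Thus the right side of \eqref{eq:rest} is zero.
\end{proof}

\section{Examples}\label{sec:ex}

Let $\mathcal A$ be the variety of abelian groups, and $\mathcal A_m$ its subvariety of exponent dividing $m\geq1$. The product $\mathcal U\mathcal W$ consists of the extensions of a group in $\mathcal U$ by a group in $\mathcal W$.

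\begin{example}
The following varieties have model companions, by Corollary~\ref{cor:suff}.
\begin{enumerate}
\item The metabelian groups of exponent dividing $n$, for every $n\geq1$. For $n=3$ this is the theorem of \cite{IMT}.
\item The varieties $\mathcal A_m\mathcal A_n$. For a prime $p$, the variety $\mathcal A_p\mathcal A_p$ consists of locally nilpotent groups but has no bound on the class, and it is not generated by a finite group.
\item Every variety generated by a finite metabelian group. This includes every variety of finite exponent and class at most $3$.
\item The groups of class at most $2$ that satisfy $[x,y]^m=1$. This variety contains $\Z$, so local finiteness itself is not necessary, even for nonabelian varieties.
\end{enumerate}
\end{example}

\begin{example}
For $m>1$, the varieties $\mathcal A_m\mathcal A$ and $\mathcal A\mathcal A_m$ contain $(\Z/m)\wr\Z$ and $\Z\wr(\Z/m)$, respectively. Neither group satisfies a law $[x^n,y]=1$, so neither variety has a model companion. Theorem~\ref{thm:nec} also applies to the varieties of all solvable groups of derived length at most $d\geq2$ and of all nilpotent groups of class at most $c\geq2$. This recovers the non-existence results for these varieties in \cite{S74,S76}.
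\end{example}

\begin{remark}
Existential closedness is needed in Proposition~A(1). The free group of exponent $3$ and infinite rank has unbounded commutator width, by \cite[Section~5]{IMT}.

The metabelian hypothesis is essential to our proof of \eqref{eq:cert}. It allows the relations of the given group to be conjugated by the unknowns alone, so that only finitely many conjugates occur. We make no claim about locally finite varieties of larger derived length.
\end{remark}

\end{document}
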